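\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nm}[1]{\Vert #1\Vert}

\begin{document}

\title[A universal hyperreflexivity constant]
{A universal hyperreflexivity constant for module homomorphisms between non-commutative $L^p$-spaces}
\author{Claude}
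\date{Autonomous unpublished manuscript}

\begin{abstract}
There is an absolute constant $C$ such that, for every von Neumann algebra $\cM$ and all $1\le p,q\le\infty$, the right $\cM$-module homomorphisms from $L^p(\cM)$ to $L^q(\cM)$ form a hyperreflexive space with constant at most $C$. Alaminos, Extremera, Godoy, and Villena had obtained hyperreflexivity for injective $\cM$, and for $q<p$ with a constant depending on $p$ and $q$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathcal{X}$ and $\mathcal{Y}$ be Banach spaces. A closed subspace $\mathcal{S}$ of $B(\mathcal{X},\mathcal{Y})$ is hyperreflexive, with constant at most $C$, if
\[
\dist(T,\mathcal{S})\le C\sup_{\nm{x}\le1}\dist\bigl(T(x),\mathcal{S}x\bigr)
\quad(T\in B(\mathcal{X},\mathcal{Y})).
\]
The notion grew out of Arveson's distance formula \cite{Ar}; see \cite{La}.

Let $\cM$ be a von Neumann algebra. Alaminos, Extremera, Godoy, and Villena \cite{AEGV} studied this property for the space $\Hom_\cM(L^p(\cM),L^q(\cM))$ of right module homomorphisms between Haagerup $L^p$-spaces. For a continuous linear map $T\colon L^p(\cM)\to L^q(\cM)$, put
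\begin{align*}
\alpha(T)&=\sup\{\nm{T(xe^\perp)e}_q : \nm{x}_p\le1,\ e\in\cM\text{ projection}\},\\
\nm{\ad(T)}&=\sup\{\nm{T(xa)-T(x)a}_q : \nm{x}_p\le1,\ a\in\cM,\ \nm{a}\le1\}.
\end{align*}
Hyperreflexivity follows from an estimate
\begin{equation}\tag{$*$}\label{main}
\dist\bigl(T,\Hom_\cM(L^p(\cM),L^q(\cM))\bigr)\le C\alpha(T).
\end{equation}
They proved \eqref{main} with $C=8$ if $\cM$ is injective, if $p=\infty$, or if $q=1$. For $1<q<p<\infty$ they obtained it by contradiction, with an unspecified constant $C_{p,q}$. The case $p=q=2$ is covered by Christensen's work on algebras with a cyclic vector \cite{Ch}, and the recent solution of Kadison's similarity problem \cite{OA} gives a universal constant for all von Neumann algebras acting on Hilbert spaces. These results leave open the case $1<p=q<\infty$, $p\ne2$, even for free group factors, and they do not say whether $C_{p,q}$ stays bounded.

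We settle both questions. Theorem~\ref{tmain} states that
\begin{center}
\emph{\eqref{main} holds with one absolute constant $C$,\\ for every von Neumann algebra $\cM$ and all $1\le p,q\le\infty$.}
\end{center}
We do not determine the best constant, and we do not improve the value $8$ for injective algebras.

The method is to compare the positive and the negative powers of a unitary $wv$, where $v$ is given and $w$ is a Haar unitary free from it. This device comes from Popa's work on derivations into the compact operators \cite{P2} (see also \cite{GP}). The strategy of transporting an estimate from small corners of a free product inside an ultrapower is also that of \cite{OA}, although no result of that paper is used here. In our setting the $L^p$-norms must be controlled uniformly in the exponents, and $v$ commutes only approximately with the state. We rely on Popa's free independence theorem \cite{P3}, in the form given by Houdayer and Isono \cite{HI}. For factors of type $\mathrm{III}_1$, and only there, we also use the solution of Connes' bicentralizer problem in the preprint of Houdayer and Marrakchi \cite{HM}; an independent proof is given in \cite{Zh}.

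Section~\ref{s1} restates the problem in terms of relations $\sum x_iy_i=0$. Section~\ref{s2} contains the free product estimates. In Section~\ref{s3} we apply them in the continuous core of a factor, and then pass to arbitrary algebras and exponents.

We write $p^*$ for the exponent conjugate to $p$, and $A\lesssim B$ if $A\le CB$ for an absolute constant $C$. Our references for $L^p$-spaces and modular theory are \cite{Te,Ta}.

\section{Analysing bilinear functionals through rows and columns}\label{s1}

Let $1\le p,s<\infty$, and define $r$ by $\frac1r=\frac1p+\frac1s$. For a continuous bilinear functional $\varphi$ on $L^p(\cM)\times L^s(\cM)$, set
\[
\Delta(\varphi)=\sup\{|\varphi(xa,y)-\varphi(x,ay)| : \nm{x}_p,\nm{a},\nm{y}_s\le1\}.
\]
We call $\varphi$ \emph{balanced over} a subalgebra if $\varphi(xa,y)=\varphi(x,ay)$ for all $a$ in that subalgebra. Let $\dist(\varphi)$ be the distance from $\varphi$ to the functionals balanced over $\cM$, and let $K(\cM)=K_{p,s}(\cM)\in[0,\infty]$ be the best constant in
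\[
\dist(\varphi)\le K(\cM)\Delta(\varphi).
\]
If $s=q^*$, the formula $\varphi(x,y)=\Tr(T(x)y)$ identifies the functionals $\varphi$ with the maps $T\in B(L^p(\cM),L^q(\cM))$. Balanced functionals correspond to module homomorphisms, and $\Delta(\varphi)=\nm{\ad(T)}$. By \cite[Theorem~3.1]{AEGV}, $K(\cM)\le1$ for injective $\cM$. If $r\ge1$, the balanced functionals are those of the form $\Tr(\xi xy)$ with $\xi\in L^{r^*}(\cM)$, and their norm is $\nm{\xi}_{r^*}$ (see \cite{JS} and \cite[Theorem~2.9]{AEGV}).

For a unitary $u$, the functional $\varphi(xu,u^*y)$ lies within $\Delta(\varphi)$ of $\varphi$ and has the same $\Delta$. Thus averaging over unitaries, and passing to pointwise limits, moves $\varphi$ by at most $\Delta(\varphi)$ and does not increase $\Delta$.

For a finite set $J$, we regard rows $x=(x_j)_{j\in J}$ over $L^p(\cM)$ and columns $y=(y_j)_{j\in J}$ over $L^s(\cM)$ as elements of $L^p(M_J(\cM))$ and $L^s(M_J(\cM))$, and we put $\varphi(x,y)=\sum_j\varphi(x_j,y_j)$. Define $\nm{\varphi}_c$ and $\Delta_c(\varphi)$ like $\nm{\varphi}$ and $\Delta(\varphi)$, but allowing rows $x$, columns $y$, and rectangular matrices $a$ of all sizes. The polar decomposition of $x$ gives $\nm{\varphi}_c\le\nm{\varphi}+\Delta_c(\varphi)$. Taking for $a$ the right support of $x$, we get
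\begin{equation}\label{null}
xy=0\ \Longrightarrow\ |\varphi(x,y)|\le\Delta_c(\varphi)\nm{x}_p\nm{y}_s.
\end{equation}

The use of Rademacher type in the next result follows Kalton \cite{Ka}.

\begin{proposition}\label{pdual}
Suppose that $r\ge1$.
\begin{enumerate}
\item[(i)] $\dist(\varphi)$ is the supremum of $|\sum\varphi(x_i,y_i)|$ over all finite families with $\sum x_iy_i=0$ and $\sum\nm{x_i}_p\nm{y_i}_s\le1$.
\item[(ii)] If $p,s\ge2$, then $\dist(\varphi)\le\Delta_c(\varphi)$.
\item[(iii)] Let $1<r\le2$ and $n=2\lceil4^{r^*}\rceil$. Suppose that $|\sum_{i=1}^n\varphi(x_i,y_i)|\le\kappa n$ whenever $\nm{x_i}_p,\nm{y_i}_s\le1$ and $\sum_{i=1}^nx_iy_i=0$. Then $\dist(\varphi)\le4\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The supremum is the norm of $\varphi$ on the kernel of the multiplication map $L^p\otimes L^s\to L^r$, for the projective norm. Balanced functionals vanish on this kernel. Conversely, let $\varphi_0$ be a norm preserving extension of the restriction of $\varphi$ to the kernel. Then $\varphi-\varphi_0$ vanishes on each $xa\otimes y-x\otimes ay$, so it is balanced.

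(ii) Rescale so that $\nm{x_i}_p=\nm{y_i}_s$. Then use \eqref{null} together with $\nm{x}_p^2\le\sum\nm{x_i}_p^2$ and $\nm{y}_s^2\le\sum\nm{y_i}_s^2$.

(iii) Replacing $\varphi$ by $\varphi_0$, we may assume that $\nm{\varphi}=\dist(\varphi)$. Let $\sum\pi_ix_iy_i=0$, with unit vectors $x_i,y_i$ and a probability vector $\pi$. Choose $m=n/2$ independent indices $i_k$ with law $\pi$, and put $z=\frac1m\sum_kx_{i_k}y_{i_k}$. Since $L^r$ has type $r$ with constant one, symmetrization gives $\Ex\nm{z}_r\le2m^{-1/r^*}\le\frac12$. Write $z=xy$ with $\nm{x}_p=\nm{y}_s=\nm{z}_r^{1/2}\le1$. The hypothesis, applied to the pairs $(x_{i_k},y_{i_k})$ and $m$ copies of $(-x,y)$, gives
\[
\Bigl|\frac1m\sum_k\varphi(x_{i_k},y_{i_k})\Bigr|\le2\kappa+\nm{\varphi}\nm{z}_r.
\]
Taking expectations and using (i), we obtain $\dist(\varphi)\le2\kappa+\frac12\dist(\varphi)$.
\end{proof}

The following is an $L^p$-version of the row estimate of Christensen \cite{Ch}.

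\begin{proposition}\label{prow}
Let $\cF$ be a factor of type $\mathrm{II}_1$ or $\mathrm{III}$, and let $R\subset\cF$ be a hyperfinite $\mathrm{II}_1$ subfactor with $R'\cap\cF=\mathbb{C}$. For each $\varphi$ on $L^p(\cF)\times L^s(\cF)$ there exists $\varphi'$, balanced over $R$, such that $\nm{\varphi-\varphi'}\le\Delta(\varphi)$ and $\Delta_c(\varphi')\le4\Delta(\varphi)$.
\end{proposition}

\begin{proof}
Let $(R_k)$ be increasing matrix algebras generating $R$. Since $p,s<\infty$, the maps $a\mapsto xa$ and $a\mapsto ay$ are continuous from the strong* topology on bounded sets to the norm topology. So a functional balanced over every $R_k$ is balanced over $R$.

Suppose that $\cF$ is of type $\mathrm{III}$. Take isometries $v_1,v_2,\ldots$ with orthogonal ranges. For finitely supported rows and columns, put
\[
\varphi_1(x,y)=\varphi\Bigl(\sum x_jv_j^*,\sum v_jy_j\Bigr).
\]
Then $|\varphi_1(xa,y)-\varphi_1(x,ay)|\le\Delta(\varphi)\nm{x}_p\nm{a}\nm{y}_s$ for all finite matrices $a$. Average $\varphi_1$ over the unitary group of $M_k(R_k)$, and take a pointwise cluster point as $k\to\infty$. The result satisfies the same inequality and is balanced over every $M_k(R_k)$. It is therefore of the form $\sum\varphi'(x_j,y_j)$, with $\Delta_c(\varphi')\le\Delta(\varphi)$. Moreover, $\varphi'$ is a limit of averages of functionals $\varphi(xb^*,by)$ with $b$ an isometry, so that $\nm{\varphi-\varphi'}\le\Delta(\varphi)$.

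Suppose that $\cF$ is of type $\mathrm{II}_1$. Let $\varphi'$ be a cluster point of the averages of $\varphi$ over the unitary groups of the $R_k$. Write a row and a column as $x=ha$ and $y=bh'$, where $h=(xx^*)^{1/2}$, $h'=(y^*y)^{1/2}$, and $a,b$ are contractions. The form
\[
B(c,d)=\varphi'(hc,dh')-\varphi'(h,cdh')\quad(c,d\in\cF)
\]
is separately normal, and $\nm{B}\le\Delta(\varphi)\nm{x}_p\nm{y}_s$. The non-commutative Grothendieck inequality \cite{H1} gives normal states $\omega_1,\ldots,\omega_4$ with
\[
|B(c,d)|\le\nm{B}\bigl(\omega_1(cc^*)+\omega_2(c^*c)\bigr)^{1/2}\bigl(\omega_3(d^*d)+\omega_4(dd^*)\bigr)^{1/2}.
\]
Apply this to $B(a_j,b_j)=B(a_ju,u^*b_j)$, sum over $j$, and integrate over the unitaries $u\in R_k$. Since $R'\cap\cF=\mathbb{C}$, the averages of $u^*(\sum a_j^*a_j)u$ and $u^*(\sum b_jb_j^*)u$ converge weak* to their traces, which are at most one. Hence
\[
|\varphi'(x,y)-\varphi'(h,abh')|\le2\Delta(\varphi)\nm{x}_p\nm{y}_s.
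\]
Replacing $(x,y)$ by $(xg,g^*y)$, for a unitary matrix $g$, does not change $h$, $h'$, or $ab$. The Russo--Dye theorem now gives $\Delta_c(\varphi')\le4\Delta(\varphi)$.
\end{proof}

\section{Primary estimates in the ultrapower}\label{s2}

\subsection{The ultrapower of a factor}

Let $\cF$ be a factor with separable predual, of type $\mathrm{II}_1$ or of type $\mathrm{III}_\lambda$ with $0<\lambda\le1$. It has a faithful normal state $\psi$ whose centralizer satisfies $(\cF_\psi)'\cap\cF=\mathbb{C}$. In type $\mathrm{II}_1$ we take the trace. For $0<\lambda<1$ we take a state whose modular group has period $2\pi/|\log\lambda|$ \cite[Th\'eor\`eme~4.2.6]{Co}. In type $\mathrm{III}_1$ such a state exists by \cite[Theorem~3.1]{H2}, since the bicentralizer of $\cF$ is trivial by \cite[Theorem~C]{HM}. By Popa's theorem \cite{P1}, $\cF_\psi$ contains a hyperfinite $\mathrm{II}_1$ factor $R$ with $R'\cap\cF=\mathbb{C}$. Let $\rho\in L^1(\cF)$ be the density of $\psi$.

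Fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$. Until the end of Subsection~\ref{ssf}, $\cM=\cF^{\mathcal{U}}$ is the Ocneanu ultrapower and $\cR=R^{\mathcal{U}}$. We keep the symbols $\psi$ and $\rho$ for the ultrapower state and its density.

\begin{proposition}\label{pultra}
\begin{enumerate}
\item[(i)] Each $\varphi$ on $L^p(\cF)\times L^s(\cF)$ that is balanced over $R$ extends to a functional on $L^p(\cM)\times L^s(\cM)$ that is balanced over $\cR$ and has the same $\Delta_c$.
\item[(ii)] Let $r\ge 1$. Each $z\in L^r(\cF)$ can be written as $z=a(k\rho)^{1/r}b$, where $a,b\in\cM$ are contractions, $k\ge0$ is affiliated with $R$, and $\Tr(k\rho)=\nm{z}_r^r$.
\item[(iii)] Let $\cP\subset\cM$ be a $\sigma^\psi$-invariant von Neumann subalgebra with separable predual. Then $\cR$ contains a sequence of Haar unitaries which, together with $\cP$, form a $*$-free family with respect to $\psi$.
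\end{enumerate}
\end{proposition}

\begin{proof}
For $t<\infty$, the Banach space ultrapower of $L^t(\cF)$ is the $L^t$-space of the Groh--Raynaud ultrapower, compatibly with products and powers \cite{Ra}. By \cite{AH}, $\cM$ is the corner of the latter algebra by the support $e$ of $(\rho)_{\mathcal{U}}$. Each contractive matrix over $\cM$ is represented by a sequence of contractive matrices whose class commutes with $e$. The constant sequences from $L^t(\cF)$ lie in this corner, because $\cF\rho^{1/t}$ and $\rho^{1/t}\cF$ are dense in $L^t(\cF)$. So $\lim_{\mathcal{U}}\varphi(x_n,y_n)$ defines the extension in (i).

For (ii), put $h=|z|^r$. We claim that $h=\lim u_nk\rho u_n^*$ for some $k$ as in the statement and partial isometries $u_n$ whose initial projection is the support of $k$. In type $\mathrm{III}_1$ this is the Connes--St{\o}rmer theorem \cite{CS}, with $k$ a scalar. In the other cases $h$ is equivalent, by a partial isometry, to $k_0\rho$ with $k_0$ affiliated with $\cF_\psi$. This is trivial in type $\mathrm{II}_1$. In type $\mathrm{III}_\lambda$, let $t_0$ be the period, and divide $h$ by a positive element of its centralizer to obtain $h_0$ with $h_0^{it_0}=\operatorname{supp}(h)\rho^{it_0}$ and $\Tr h_0\le1$. The centralizer of $\rho\oplus h_0$ is then a $\mathrm{II}_1$ factor \cite[Th\'eor\`eme~4.2.6]{Co}, and comparison of its two diagonal projections gives the equivalence. Finally, in the $\mathrm{II}_1$ factor $\cF_\psi$, the operator $k_0$ is an $L^1$-limit of unitary conjugates of an operator $k$ affiliated with $R$ and having the same distribution. This proves the claim.

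It follows that $z=\lim a_n(k\rho)^{1/r}b_n$ with contractions $a_n,b_n$. Take $a=e(a_n)_{\mathcal{U}}e$ and $b=e(b_n)_{\mathcal{U}}e$.

By \cite[Theorem~A]{HI}, for any two subalgebras $\cP_1,\cP_2$ as in (iii) there is a unitary $u\in\cR$ such that $\cP_1$ and $u\cP_2u^*$ are free. Repeated application, with $\cP_2\subset R$ diffuse and abelian, gives (iii).
\end{proof}

\subsection{Weighted matrices and free unitaries}

Until the end of Subsection~\ref{ssf}, we assume that
\[
1<s\le2\le p<\infty,\qquad r>1,
\]
and that $\varphi$ is a functional on $L^p(\cM)\times L^s(\cM)$, balanced over $\cR$, with $\Delta_c(\varphi)\le\varepsilon$. Put $\beta=\frac1s-\frac12\in[0,\frac12[$.

Let $J$ be a finite set with weights $\lambda_j>0$, and put $\Psi=\diag(\lambda_j\rho)$. For $a\in M_J(\cM)$, write $\Psi(a)=\Tr(\Psi a)$ and $\sigma_z(a)=\Psi^{iz}a\Psi^{-iz}$. Let $\cB$ be the algebra of scalar diagonal matrices, with the $\Psi$-preserving expectation $E(a)=\diag(\psi(a_{jj}))$. For a row $c$ and a column $d$ over $\cM$, set
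\[
\nm{c}_\Psi=\nm{c\Psi^{1/2}}_2,\quad \nm{d}_\Psi=\nm{\Psi^{1/2}d}_2,\quad
\Phi(c,d)=\varphi(c\Psi^{1/p},\Psi^{1/s}d).
\]
Let $G$ be an entire $M_J(\cM)$-valued function, bounded on $0\le\Re z\le\frac12$, and let $2\le t\le\infty$. Kosaki's interpolation theorem \cite{Ko} gives
\begin{equation}\label{three}
\nm{G(\tfrac1t)\Psi^{1/t}}_t\le\sup_{u\in\mathbb{R}}\nm{G(iu)}^{1-2/t}\,
\sup_{u\in\mathbb{R}}\nm{G(\tfrac12+iu)\Psi^{1/2}}_2^{2/t}.
\end{equation}
We often use this with $G$ constant.

A unitary $v\in M_J(\cM)$ is \emph{$\delta$-central} if it is entire for $\sigma$ and $\nm{\sigma_z(v)}\le2$ for $|\Im z|\le1/\delta$. Then $v^*$ is $\delta$-central too, and Cauchy's estimate gives
\begin{equation}\label{cauchy}
\nm{\sigma_z(v)-v}\le4\delta|z|\quad(|\Im z|\le1/(2\delta)).
\end{equation}

Below, $\cP$ is a subalgebra as in Proposition~\ref{pultra}(iii) containing the entries of the given $c$, $d$, and $v$. Suppose that $\cP$ and abelian algebras $\cA_j\subset\cR$ $(j\in J)$ form a free family. Writing out matrix products shows that $M_J(\cP)$ and the diagonal algebra $\bigoplus\cA_j$ are free with amalgamation over $\cB$, with respect to $E$. Centred elements and reduced words are understood in this sense.

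A \emph{free unitary} is a diagonal matrix $w$ whose diagonal entries are Haar unitaries in $\cR$ forming a $*$-free family together with $\cP$. It commutes with $\cB$ and $\Psi$. A product of elements of $M_J(\cP)$ and powers of $w$ has expectation zero onto $M_J(\cP)$ if its total degree in $w$ is not zero. Moreover, for $b_1,\ldots,b_k\in M_J(\cP)$,
\begin{equation}\label{words}
(wb_k\cdots wb_1)(wb_k\cdots wb_1)^*=g_k+Y,\qquad g_0=1,\quad g_i=E(b_ig_{i-1}b_i^*),
\end{equation}
where $Y$ is a sum of reduced words beginning with a positive and ending with a negative power of $w$. This follows by induction, on splitting $b_k$ and $b_kg_{k-1}b_k^*$ into their parts in $\cB$ and their centred parts.

For the next three lemmas, fix $m\in\mathbb{N}$ and $\kappa>0$, and put
\[
\Lambda=m\kappa,\qquad V_0=\kappa\Psi(1).
\]
A row $c$ is \emph{flat} if $\nm{c}^2\le\Lambda$ and $E(c^*c)\le\kappa$. A column $d$ is flat if $d^*$ is. Flatness implies $\nm{c}_\Psi^2\le V_0$.

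\begin{lemma}\label{lproj}
Let $c$ be flat, and let $f\in\bigoplus\cA_j$ be a projection with $E(f)=1/m$. Then
\[
m\nm{c\Psi^{1/p}f}_p\nm{f\Psi^{1/s}d}_s\le2\Lambda^{1/r^*}V_0^{\beta}\nm{c}_\Psi^{2/p}\nm{d}_\Psi.
\]
If $d$ is also flat, the right-hand side is at most $2\Lambda^{1/r^*}V_0^{1/r}$.
\end{lemma}

\begin{proof}
In the $L^2$-space of the amalgamated free product, let $Q$ project onto the span of the reduced words that begin in $\bigoplus\cA_j$. Then $Qc^*cQ=E(c^*c)Q$ and $Q^\perp fQ^\perp=Q^\perp/m$. Hence $\nm{cf}\le\sqrt\kappa+\nm{c}/\sqrt m\le2\sqrt\kappa$. By freeness, $\nm{cf}_\Psi^2=\nm{c}_\Psi^2/m$ and $\nm{fd}_\Psi^2=\nm{d}_\Psi^2/m$. Now \eqref{three} and H\"older's inequality give
\begin{align*}
\nm{cf\Psi^{1/p}}_p&\le2\kappa^{1/2-1/p}m^{-1/p}\nm{c}_\Psi^{2/p},\\
\nm{f\Psi^{1/s}d}_s&\le(\Psi(1)/m)^{\beta}m^{-1/2}\nm{d}_\Psi.
\end{align*}
The product of these two inequalities is the assertion.
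\end{proof}

Put $F(z)=z+\cdots+z^m$ and $A(z)=\gamma F(z)^2=\sum_{k=2}^{2m}\alpha_kz^k$, where $\gamma>0$ is chosen so that $\sum\alpha_k^2=1$. Then $\gamma^{-2}=m(2m^2+1)/3$. On the unit circle,
\begin{equation}\label{kernel}
|A(z)|\lesssim\sqrt m,\qquad A(z)z^{-2m-2}=A(\overline z).
\end{equation}

\begin{lemma}\label{lkernel}
Let $v$ be a self-adjoint $\delta$-central unitary with $m\delta^2\le1/16$, let $c$, $cv$, and $d$ be flat, and let $w$ be a free unitary. Then
\[
\nm{c\Psi^{1/p}A(wv)}_p\lesssim\Lambda^{1/2-1/p}V_0^{1/p},\qquad
\nm{A(wv)^*\Psi^{1/s}d}_s\lesssim\Lambda^{1/2-1/s}V_0^{1/s}.
\]
\end{lemma}

\begin{proof}
In the $L^2$-space of the algebra generated by $M_J(\cP)$ and $w$, let $Q_+$ and $Q_-$ project onto the spans of the reduced words beginning with a positive and a negative power of $w$, respectively. For $b\in M_J(\cP)$,
\[
Q_\pm bQ_\pm=E(b)Q_\pm,\qquad Q_-bQ_+=0,\qquad w(1-Q_-)w^*=Q_+.
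\]
Fix $t\in\mathbb{R}$, and put $v_t=\sigma_t(v)$, $U=wv_t$, and $Q=v_tQ_-v_t$. Then $U(1-Q)U^*=Q_+\le1-Q$. Hence the projection $Z=1-Q-Q_+$ satisfies $ZU^kZ=0$ for $k\ne0$, which gives $\nm{ZA(U)}\le1$. By \eqref{cauchy},
\[
\nm{E(v_tc^*cv_t)}^{1/2}\le\sqrt\kappa+4\delta|t|\sqrt\Lambda\le(1+|t|)\sqrt\kappa.
\]
Consequently,
\[
\nm{cA(U)}\le\bigl(\nm{cQ_+}+\nm{cQ}\bigr)\nm{A(U)}+\nm{c}\nm{ZA(U)}\lesssim(1+|t|)\sqrt\Lambda.
\]
The expectation of $A(U)A(U)^*$ onto $M_J(\cP)$ is $1$, so that
\[
\nm{c\Psi^{1/2}A(U)}_2=\nm{c}_\Psi\le V_0^{1/2}.
\]
The first estimate now follows from \eqref{three}, applied to
\[
G(z)=(1+z)^{-1}cA(w\sigma_{-iz}(v)).
\]

For the second estimate, put $b=\sigma_{i\beta}(v)$. Then
\begin{equation}\label{split}
A(wv)^*\Psi^{1/s}d=\gamma\,F(wv)^*\Psi^\beta\cdot\sum_{k=1}^m(bw^*)^k\Psi^{1/2}d.
\end{equation}
By \eqref{three}, $\nm{F(wv)^*\Psi^\beta}_{1/\beta}\le m^{1-2\beta}(m\Psi(1))^\beta$. The terms of the sum are orthogonal in $L^2$. Define $S\colon\cB\to\cB$ by $S(g)=E(b^*gb)$. By \eqref{words} and the flatness of $d$,
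\[
\nm{(bw^*)^k\Psi^{1/2}d}_2^2=\Psi\bigl(S^k(1)E(dd^*)\bigr)\le\kappa\Psi(S^k(1))\le\nm{S^k}V_0,
\]
where $S$ is regarded as an operator on $L^2(\cB,\Psi)$.

We claim that $\nm{S^k}\le3$ for $k\le m$. We use Carne's method \cite{Ca}. Define operators $S_z$ on $L^2(\cB,\Psi)$ by
\[
\langle S_zg,g'\rangle=\Tr\bigl(g'^*\Psi^{1/2}\sigma_z(v)\Psi^{1/2}gv\bigr).
\]
This family is entire, and $\nm{S_z}\le\nm{\sigma_z(v)}$. For real $z$, the operator $S_z$ is a self-adjoint contraction, because $v=v^*$. The $\sigma$-invariance of $\Psi$ shows that $S=S_z$ for $z=-i(\frac12+2\beta)$.

Let $T_j$ be the Chebyshev polynomials. Then $\nm{T_j(S_z)}\le1$ for real $z$, while the recurrence relation gives $\nm{T_j(S_z)}\le5^j$ for $|\Im z|\le1/\delta$. By the three lines theorem, $\nm{T_j(S)}\le5^{3j\delta/2}\le e^{3j\delta}$. If $\xi$ is a sum of $k$ independent random signs, then $S^k=\Ex\,T_{|\xi|}(S)$. Thus
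\[
\nm{S^k}\le\Ex\,e^{3\delta|\xi|}\le2e^{9k\delta^2/2}\le3,
\]
as claimed. By H\"older's inequality, the $L^s$-norm of \eqref{split} is at most
\[
\gamma m^{1-\beta}\Psi(1)^\beta(3mV_0)^{1/2}\lesssim\Lambda^{-\beta}V_0^{1/s}.\qedhere
\]
\end{proof}

We now choose the free unitary at random. Take the algebras $\cA_j$ to be diffuse. Let $w_1,w_2,\ldots$ be diagonal unitaries whose diagonal entries are Haar unitaries in $\cR$, all of them forming a $*$-free family together with $\cP$ and the $\cA_j$. For a multiple $N$ of $m$, take a partition of unity into projections $f_1,\ldots,f_N\in\bigoplus\cA_j$ with $E(f_i)=1/N$, and put $u_\zeta=\sum\zeta_if_i$ for $\zeta\in\mathbb{T}^N$. Set
\begin{equation}\label{random}
w=u_\zeta w_\nu u_{\zeta'}.
\end{equation}
Here $\nu$ is uniform in $\{1,\ldots,N'\}$, the coordinates of $\zeta$ and $\zeta'$ are uniform among the $(2m+1)$th roots of unity, and all these variables are independent. Each value of $w$ is a free unitary, and $w^*$ is a random unitary of the same form.

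\begin{lemma}\label{lpowers}
Let $c,d$ be flat, let $v$ be a unitary, and put $x=c\Psi^{1/p}$, $y=\Psi^{1/s}d$, and $\Omega(a)=\varphi(xa,a^*y)$. For $1\le k\le2m$,
\[
\limsup_{N\to\infty}\limsup_{N'\to\infty}\bigl|\Ex\,\Omega((wv)^k)-\varphi(x,y)\bigr|
\le2\varepsilon\Lambda^{1/r^*}V_0^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $I$ be a uniform random subset of $\{1,\ldots,N\}$ of size $N/m$, independent of $w$. Put $f_I=\sum_{i\in I}f_i$, $W=(wv)^k$, and $W_I=(f_Iwv)^k$. We apply \eqref{words} to $w_\nu$, with $\cP$ enlarged by the $\cA_j$, with $b_1=u_{\zeta'}v$, and with $b_i=u_{\zeta'}vf_Iu_\zeta$ for $i\ge2$. Since $E(vf_Iv^*)=1/m$, we obtain
\begin{equation}\label{marginal}
W_IW_I^*=m^{1-k}f_I+f_Iu_\zeta Y_\nu u_\zeta^*f_I.
\end{equation}
The last term is annihilated by $\Psi$. For fixed $I,\zeta,\zeta'$, the elements $Y_\nu$ are uniformly bounded and mutually orthogonal with respect to $\Psi$.

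We first compare $W$ with $W_I$. Expand $W=\sum_\chi\zeta^\chi W_\chi$ over the multi-indices $\chi$ of degree $k$, where $W_\chi$ depends only on $\nu$ and $\zeta'$. The characters $\zeta^\chi$ are distinct, and $W_I$ consists of the terms with $\operatorname{supp}\chi\subset I$. Put $\pi_\chi=m^k\mathbb{P}(\operatorname{supp}\chi\subset I)$ and
\[
W'=m^k\Ex_IW_I=\sum_\chi\pi_\chi\zeta^\chi W_\chi.
\]
Then $\nm{W'}\le m^k$ and $1-o(1)\le\pi_\chi\le m^k$. Here and in the rest of this proof, $o(1)$ refers to $N\to\infty$ and is uniform in $\chi$ and $N'$. Unitarity of $W$ and \eqref{marginal} give
\[
\Ex\sum_\chi\Psi(W_\chi W_\chi^*)=\Psi(1)=m^k\Ex\,\Psi(W_IW_I^*)=\Ex\sum_\chi\pi_\chi\Psi(W_\chi W_\chi^*).
\]
Hence $\Ex\sum_\chi|\pi_\chi-1|\Psi(W_\chi W_\chi^*)=o(1)$, and so $\Ex\nm{\Psi^{1/2}(W'-W)}_2^2=o(1)$. By \eqref{three}, $\Ex\nm{x(W'-W)}_p=o(1)$. Orthogonality of the characters now yields
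\begin{equation}\label{compare}
\Ex\,\Omega(W)=\Ex\,\varphi(xW',W^*y)+o(1)=m^k\Ex\,\Omega(W_I)+o(1).
\end{equation}

Next fix $N$ and $I$. Place the finitely many values of $W_I$ side by side, each multiplied by the square root of its probability. This gives a rectangular matrix $X$ with $\Ex_w\Omega(W_I)=\varphi(xX,X^*y)$. Write $X=Hu$, where $H=(\Ex_wW_IW_I^*)^{1/2}$ and $u$ is a partial isometry with $uu^*H=H$. Then
\[
|\Ex_w\Omega(W_I)-\Omega(H)|\le\varepsilon\nm{xH}_p\nm{Hy}_s.
\]
By \eqref{marginal}, $H\to m^{(1-k)/2}f_I$ strongly as $N'\to\infty$. Therefore
\[
\limsup_{N'\to\infty}|m^k\Ex_w\Omega(W_I)-m\Omega(f_I)|\le\varepsilon m\nm{xf_I}_p\nm{f_Iy}_s
\le2\varepsilon\Lambda^{1/r^*}V_0^{1/r}
\]
by Lemma~\ref{lproj}. Since $\varphi$ is balanced over $\cR$, we have
\[
\Ex_I\,m\Omega(f_I)=\Ex_I\,m\varphi(xf_I,y)=\varphi(x,y).
\]
Together with \eqref{compare}, this proves the lemma.
\end{proof}

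We can now drop the flatness assumptions.

\begin{theorem}\label{tmove}
Let $\Lambda,V>0$, and let the row $c$ and the column $d$ satisfy $\nm{c}^2,\nm{d}^2\le\Lambda$ and $\nm{c}_\Psi^2,\nm{d}_\Psi^2\le V$. Put $x=c\Psi^{1/p}$ and $y=\Psi^{1/s}d$.
\begin{enumerate}
\item[(i)] $|\Phi(c,d)|\lesssim\nm{\varphi}_c\Lambda^{1/r^*}V^{\beta}\nm{c}_\Psi^{2/p}\nm{d}_\Psi$.
\item[(ii)] If $v$ is a $\delta$-central unitary and $\delta^2(1+\Lambda\Psi(1)/V)\le1/16$, then
\[
|\varphi(xv,v^*y)-\varphi(x,y)|\lesssim\varepsilon\Lambda^{1/r^*}V^{1/r}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=\lceil\Lambda\Psi(1)/V\rceil$ and $\kappa=\Lambda/m$. In case (ii) we have $m\delta^2\le1/16$; in case (i), take $v=1$. Double $J$, extend $c$ and $d$ by zeros, and replace $v$ by $\left(\begin{smallmatrix}0&v\\v^*&0\end{smallmatrix}\right)$. We may thus assume that $v=v^*$ and $\kappa\Psi(1)\le2V$.

Write $E(c^*c+vc^*cv+dd^*+vdd^*v)=\diag(\omega_j)$. For entire $a$ we have
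\begin{equation}\label{right}
\nm{ca}_\Psi\le\nm{c}_\Psi\nm{\sigma_{i/2}(a)},
\end{equation}
and similarly for columns. So $\sum\lambda_j\omega_j\le10V$. Replace each index $j$ by $n_j=\lfloor\omega_j/\kappa\rfloor+1$ indices $(j,i)$, each of weight $\lambda_j$. Let $Z$ be the scalar coisometry whose non-zero entries are $Z_{j,(j,i)}=n_j^{-1/2}$. It intertwines the two weight matrices. Replace $c$, $d$, $v$ by
\[
cZ,\qquad Z^*d,\qquad Z^*vZ+1-Z^*Z.
\]
This preserves the norms of $c$ and $d$, the values $\varphi(x,y)$ and $\varphi(xv,vy)$, and $\delta$-centrality. After the replacement, $c$, $cv$, $d$, and $vd$ are flat, and $V_0=\kappa\Psi(1)\le12V$.

(i) Take a partition of unity into $m$ projections $f_i$ as in Lemma~\ref{lproj}. Then $\varphi(x,y)=\sum\varphi(xf_i,f_iy)$, and that lemma gives the assertion.

(ii) Write $xv=c_1\Psi^{1/p}$ and $vy=\Psi^{1/s}d_1$, with $c_1=c\sigma_{-i/p}(v)$ and $d_1=\sigma_{i/s}(v)d$. By \eqref{cauchy}, $\nm{c_1-cv},\nm{d_1-vd}\le\sqrt\kappa$, so that $c_1/2$ and $d_1/2$ are flat. Put $\Omega_1(a)=\varphi(xva,a^*vy)$, and let $w$ be as in \eqref{random}. By \eqref{kernel},
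\[
A(wv)\cdot(wv)^{-2m-2}v=vA(w^*v).
\]
The second factor on the left is unitary. Thus Lemma~\ref{lkernel} gives
\[
|\Omega(A(wv))-\Omega_1(A(w^*v))|\le\varepsilon\nm{xA(wv)}_p\nm{A(wv)^*y}_s
\lesssim\varepsilon\Lambda^{1/r^*}V^{1/r}.
\]
Take expectations. The law of $w$ is invariant under multiplication by $(2m+1)$th roots of unity, so mixed powers do not contribute. We get
\[
\Bigl|\sum_k\alpha_k^2\bigl(\Ex\,\Omega((wv)^k)-\Ex\,\Omega_1((w^*v)^k)\bigr)\Bigr|
\lesssim\varepsilon\Lambda^{1/r^*}V^{1/r}.
\]
Apply Lemma~\ref{lpowers} to $c,d,w$ and to $c_1/2,d_1/2,w^*$. Since $\sum\alpha_k^2=1$, the result follows.
\end{proof}

\section{Distance estimates}\label{s3}

\subsection{Functionals over a factor}\label{ssf}

Let $\cN=\cM\rtimes_{\sigma^\psi}\mathbb{R}$, with dual action $\theta$, trace $\tau$, and operator valued weight $\Gamma=\int_{\mathbb{R}}\theta_t\,dt$ onto $\cM$. Thus $\tau\circ\theta_t=e^{-t}\tau$ and $\psi\circ\Gamma=\tau(\rho\,\cdot)$. For $h\in L^1(\cM)_+$ we have $\theta_t(h)=e^{-t}h$. For a Borel function $g\ge0$ with $g(0)=0$,
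\begin{equation}\label{core}
\Gamma(g(h))=\operatorname{supp}(h)\int_{\mathbb{R}}g(e^u)\,du,\qquad
\tau(g(h))=\Tr(h)\int_{\mathbb{R}}g(e^u)e^{-u}\,du.
\end{equation}

We obtain $\delta$-central unitaries by compressing $\cN$ to step functions of $H=\log\rho$. For $0<\eta<1$ and $l\in\mathbb{Z}$, put
\[
e_l=\eta^{-1/2}\chi_{[l\eta,(l+1)\eta[}(H),\qquad G=H-\eta\lfloor H/\eta\rfloor.
\]
Then $\Gamma(e_le_{l'})=\delta_{ll'}$ and $0\le G\le\eta$. Fix $n_1\in\mathbb{N}$ and real numbers $t_1,\ldots,t_{n_1}$, and take
\[
J=\bigl\{(i,l) : 1\le i\le n_1,\ |l\eta-t_i|\le\tfrac12\log(1/\eta)\bigr\},\qquad
\lambda_{(i,l)}=e^{-l\eta}.
\]
Note that $\Psi(1)=O(\eta^{-3/2})$ as $\eta\to0$. Let $C$ be a row and $D$ a column of length $n_1$ over $\cN$, with $\Gamma(CC^*)$ and $\Gamma(D^*D)$ bounded. Define a row $[C]$ and a column $[D]$ over $\cM$, indexed by $J$, by
\[
[C]_{(i,l)}=\Gamma(C_ie_l),\qquad [D]_{(i,l)}=\Gamma(e_lD_i).
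\]

\begin{proposition}\label{pcore}
Suppose that $CD=0$, that $\Gamma(CC^*),\Gamma(D^*D)\le\Lambda$, and that $\tau(CC^*),\tau(D^*D)\le V$. Then
\[
\limsup_{\eta\to0}|\Phi([C],[D])|\lesssim\varepsilon\Lambda^{1/r^*}V^{1/r}.
\]
\end{proposition}

\begin{proof}
For a row $c$ over $\cM$ indexed by $J$, put $c^\natural=(\sum_lc_{(i,l)}e_l)_i$. Give the rows over $L^2(\cN,\tau)$ the inner product $\langle X,X'\rangle_\eta=\tau(Xe^GX'^*)$. Its norm lies between $\nm{\cdot}_2$ and $e^{\eta/2}\nm{\cdot}_2$. Since $e^Ge_l=e^{-l\eta}\rho e_l$, we have
\[
\tau(C_ie^Ge_lb^*)=e^{-l\eta}\psi\bigl(b^*\Gamma(C_ie_l)\bigr)\quad(b\in\cM).
\]
The same identity holds with any $c^\natural$ in place of $C$. Hence $c\mapsto c^\natural$ is isometric for $\nm{\cdot}_\Psi$, and $[C]^\natural=\Pi_\eta C$, where $\Pi_\eta$ is the orthogonal projection onto the closure of its range. The elements $bg(H)$, with $b\in\cM$ and $g\in C_c(\mathbb{R})$, span a dense subspace of $L^2(\cN,\tau)$. So $\Pi_\eta$ tends pointwise to the identity as $\eta\to0$. Taking adjoints gives the corresponding facts for columns.

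Put $c=[C]$ and $d=[D]$. Then $\nm{c}_\Psi^2,\nm{d}_\Psi^2\le e^\eta V$. Also,
\[
0\le\Gamma\bigl((C-c^\natural)(C-c^\natural)^*\bigr)=\Gamma(CC^*)-cc^*,
\]
so that $\nm{c}^2\le\Lambda$. Likewise $\nm{d}^2\le\Lambda$.

Define a unital completely positive map $\Theta\colon M_{n_1}(\cN)\to M_J(\cM)$ by
\[
\Theta(a)_{(i,l),(i',l')}=\Gamma(e_la_{ii'}e_{l'}).
\]
It satisfies $c\,\Theta(a)=[c^\natural a]$. Since conjugation by $\rho^{it}$ commutes with $\Gamma$, it also satisfies
\begin{equation}\label{equiv}
\sigma_t(\Theta(a))=\Theta(e^{itG}ae^{-itG}).
\end{equation}
Let $P$ be the right support of $C$, so that $CP=C$ and $PD=0$, and put $b=\Theta(P)$. Then
\[
(c(1-b))^\natural=\Pi_\eta\bigl((\Pi_\eta C-C)(1-P)\bigr).
\]
Thus $\nm{c(1-b)}_\Psi\to0$, and likewise $\nm{bd}_\Psi\to0$.

By \eqref{equiv}, $b$ is entire and $\nm{\sigma_{it}(b)-b}\le e^{\eta|t|}-1$ for real $t$. The unitary $v=e^{i\pi b}$ therefore satisfies
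\[
\nm{\sigma_z(v)}\le\exp\bigl(\pi(e^{\eta|\Im z|}-1)\bigr),
\]
and so it is $6\eta$-central. Since $\eta^2\Psi(1)\to0$, Theorem~\ref{tmove}(ii) applies for small $\eta$. With $c_1=c\sigma_{-i/p}(v)$ and $d_1=\sigma_{i/s}(v^*)d$, it gives
\begin{equation}\label{flip}
|\Phi(c_1,d_1)-\Phi(c,d)|\lesssim\varepsilon\Lambda^{1/r^*}V^{1/r}.
\end{equation}
Now $1+v=(1-b)g_1(b)$ and $v^*-1=g_2(b)b$ for fixed entire functions $g_1,g_2$. From \eqref{cauchy} and \eqref{right} we deduce that $\nm{c_1+c}_\Psi\to0$ and $\nm{d_1-d}_\Psi\to0$. The operator norms stay bounded, so Theorem~\ref{tmove}(i) shows that
\[
\Phi(c_1,d_1)+\Phi(c,d)=\Phi(c_1+c,d_1)-\Phi(c,d_1-d)\to0.
\]
Together with \eqref{flip}, this completes the proof.
\end{proof}

\begin{theorem}\label{tfactor}
Let $x_i\in L^p(\cF)$ and $y_i\in L^s(\cF)$ $(1\le i\le n)$ have norm at most one, and suppose that $\sum x_iy_i=0$. Then
\[
\Bigl|\sum_{i=1}^n\varphi(x_i,y_i)\Bigr|\lesssim\varepsilon\,n^{1+3/r^*}.
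\]
\end{theorem}

\begin{proof}
By Proposition~\ref{pultra}(ii), $x_iy_i=a_ih_i^{1/r}b_i$, where $a_i,b_i\in\cM$ are contractions, $h_i=k_i\rho$, and $\Tr h_i\le1$. Replace $x_i$ by $a_ih_i^{1/p}$ and $y_i$ by $h_i^{1/s}b_i$. By \eqref{null} for rows of length two, this changes each $\varphi(x_i,y_i)$ by at most $4\varepsilon$.

For an interval $I\subset\,]0,\infty[$, define the row $X_I$ and the column $Y_I$ by
\[
(X_I)_i=a_ih_i^{1/(2r)}\chi_I(h_i),\qquad (Y_I)_i=\chi_I(h_i)h_i^{1/(2r)}b_i.
\]
Put $X=X_{]0,1[}$ and $Y=Y_{]0,1[}$. The relation $\sum x_iy_i=0$ says that
\[
W:=XY=-X_{[1,\infty[}Y_{[1,\infty[}.
\]
By \eqref{core}, the second expression shows that $\tau(|W|)\le nr^*$ and that the supports of $W$ have trace at most $n$. Also, $\nm{X}^2,\nm{Y}^2\le n$ and $\Gamma(XX^*),\Gamma(Y^*Y)\le nr\le2n$.

We need a factorization of $W$ that has both kinds of bound. Use the polar decompositions $X=|X^*|u$ and $Y=u'|Y|$ to define
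\[
X'=(XX^*+\tfrac1n)^{1/2}u,\qquad Y'=u'(Y^*Y+\tfrac1n)^{1/2},\qquad W'=X'Y'.
\]
Then $\nm{X'-X},\nm{Y'-Y}\le n^{-1/2}$, so that $\nm{W'-W}\le3$. Moreover, $W=gW'g'$, where
\[
g=|X^*|(XX^*+\tfrac1n)^{-1/2},\qquad g'=|Y|(Y^*Y+\tfrac1n)^{-1/2}.
\]
The supports of the positive contractions $g$ and $g'$ dominate the left and right supports of $W'$, respectively. So the supports of $W'$ are equivalent to those of $W$, and $\tau(|W'|)\le\tau(|W|)+3n$. Let $W'=u''|W'|$ be the polar decomposition, and put
\[
C_0=gu''|W'|^{1/2},\qquad D_0=|W'|^{1/2}g'.
\]
Then $C_0D_0=W$ and $C_0C_0^*\le(n+3)g^2\le(n+3)nXX^*$, and similarly for $D_0$. Hence
\begin{equation}\label{bounds}
\Gamma(C_0C_0^*),\ \Gamma(D_0^*D_0)\lesssim n^3,\qquad
\tau(C_0C_0^*),\ \tau(D_0^*D_0)\lesssim nr^*.
\end{equation}

Set $L=r^*$ and $I=[e^{-L},1[$, and define
\[
C_1=e^{-L/(2r)}\theta_{-L}(C_0),\qquad D_1=e^{-L/(2r)}\theta_{-L}(D_0).
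\]
Then $C_1D_1=W-X_IY_I$. The bounds \eqref{bounds} hold for $C_1,D_1$, since the traces are multiplied by $e^{L-L/r}=e$. They hold for $X_I,Y_I$ too, by \eqref{core}, since $\int_{-L}^0e^{-u/r^*}du=(e-1)r^*$. Thus
\[
C=(X_I,\ C_1,\ -C_0),\qquad D=\begin{pmatrix}Y_I\\D_1\\D_0\end{pmatrix}
\]
satisfy the hypotheses of Proposition~\ref{pcore}, with $\Lambda\lesssim n^3$ and $V\lesssim nr^*$.

It remains to compute $\Phi([C],[D])$. Take $\eta=L/N$ with $N\to\infty$, let $t_{n+2}=L$, and let the other $t_i$ be zero. Since $\theta_L(e_l)=e_{l+N}$,
\[
\Gamma(C_1e_l)=e^{-L/(2r)}\Gamma(C_0e_{l+N}),\qquad
\Gamma(e_lD_1)=e^{-L/(2r)}\Gamma(e_{l+N}D_0).
\]
So the contributions of the indices $(n+1,l)$ and $(n+2,l+N)$ cancel exactly. For $i\le n$ we have $[C]_{(i,l)}=a_ig_l(k_i)$ and $[D]_{(i,l)}=g_l(k_i)b_i$, where
\[
g_l(t)=\eta^{-1/2}\int_{l\eta}^{(l+1)\eta}(te^u)^{1/(2r)}\chi_I(te^u)\,du.
\]
Each $g_l$ is bounded and has compact support in $]0,\infty[$. Since $\varphi$ is balanced over $\cR$, the indices $(i,l)$ with $i$ fixed contribute $\varphi(x_iF_\eta(k_i),y_i)$, where $F_\eta(0)=0$ and
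\[
F_\eta(t)=t^{-1/r}\sum_{l:\,(i,l)\in J}e^{-l\eta/r}g_l(t)^2\quad(t>0).
\]
We have $0\le F_\eta\le e^\eta(L+\eta)$, and $F_\eta(t)\to L$ for each $t>0$. Hence $x_iF_\eta(k_i)\to Lx_i$ in $L^p$, and $\Phi([C],[D])\to r^*\sum\varphi(x_i,y_i)$. Proposition~\ref{pcore} now gives
\[
r^*\Bigl|\sum\varphi(x_i,y_i)\Bigr|\lesssim\varepsilon\,n^{3/r^*}(nr^*)^{1/r}\le\varepsilon\,r^*n^{1+3/r^*}.\qedhere
\]
\end{proof}

\subsection{Homomorphisms over an arbitrary von Neumann algebra}

We now drop the standing assumptions of Section~\ref{s2}.

\begin{theorem}\label{tK}
We have $K_{p,s}(\cM)\lesssim1$ for every von Neumann algebra $\cM$ and all $1\le p,s<\infty$.
\end{theorem}

\begin{proof}
\emph{The case $r>1$.} First let $\cF$ be a factor with separable predual, of type $\mathrm{II}_1$ or $\mathrm{III}_\lambda$ with $0<\lambda\le1$. By Proposition~\ref{prow}, it suffices to show that $\dist(\varphi)\lesssim\Delta_c(\varphi)$ for $\varphi$ balanced over $R$. If $p,s\ge2$, this is Proposition~\ref{pdual}(ii). If $s\le2\le p$, extend $\varphi$ by Proposition~\ref{pultra}(i), and combine Theorem~\ref{tfactor} with Proposition~\ref{pdual}(iii). The resulting constant is absolute, because $n=2\lceil4^{r^*}\rceil$ satisfies $n^{1/r^*}\le8$. If $p\le2\le s$, apply the preceding case to $(y,x)\mapsto\overline{\varphi(x^*,y^*)}$. Thus $K(\cF)\lesssim1$. Factors of type $\mathrm{I}$ are injective, so they satisfy $K\le1$.

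We use two permanence properties.

(a) Let $(\cM_i)$ be an increasing net of corners of $\cM$, or of subalgebras invariant under the modular group of a fixed faithful normal state. Suppose that their union is weak* dense. Then $K(\cM)\le\sup K(\cM_i)$.

Indeed, for $t<\infty$, the spaces $L^t(\cM_i)$ form an increasing net of subspaces of $L^t(\cM)$ with dense union, compatibly with products and $\Tr$. If the supremum is finite, the restrictions of $\varphi$ are approximated by functionals $\Tr(\xi_ixy)$ with $(\xi_i)$ bounded in $L^{r^*}(\cM)$. A weak cluster point of $(\xi_i)$ gives the required approximation of $\varphi$.

(b) Let $\cM$ have separable predual and central decomposition $\int^\oplus\cM_\omega\,d\mu(\omega)$, with $\mu$ a probability measure. If $K(\cM_\omega)\le K_0$ almost everywhere, then $K(\cM)\le1+K_0$.

To see this, average $\varphi$ over the unitary group of the centre with an invariant mean. At a cost of $\Delta(\varphi)$, we may then assume that $\varphi$ is balanced over the centre. The crossed product, its trace, and the dual action disintegrate with $\cM$. Hence each $x\in L^t(\cM)$ is a measurable field of elements $x(\omega)\in L^t(\cM_\omega)$, and
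\[
\nm{x}_t^t=\tau\bigl(\chi_{]1,\infty[}(|x|)\bigr)=\int\nm{x(\omega)}_t^t\,d\mu.
\]
Let $\omega\mapsto\varphi_\omega(x,y)$ be the density of the normal functional $g\mapsto\varphi(gx,y)$ on the centre. Let $x,a,y$ be fields with values in the unit balls. Multiplying $x$ and $y$ by scalar functions shows that
\[
|\varphi_\omega(x,y)|\qquad\text{and}\qquad|\varphi_\omega(xa,y)-\varphi_\omega(x,ay)|
\]
have norms in $L^{r^*}(\mu)$ at most $\nm{\varphi}$ and $\Delta(\varphi)$, respectively. Both families of functions are upward directed, since fields can be patched along central projections. So their essential suprema obey the same bounds. Using countable dense families of fields, we obtain continuous bilinear functionals $\varphi_\omega$ on almost all fibres, with $\nm{\omega\mapsto\Delta(\varphi_\omega)}_{r^*}\le\Delta(\varphi)$. If $\sum x_iy_i=0$, then Proposition~\ref{pdual}(i) in the fibres and H\"older's inequality give
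\begin{align*}
\Bigl|\sum\varphi(x_i,y_i)\Bigr|&\le K_0\int\Delta(\varphi_\omega)\sum\nm{x_i(\omega)}_p\nm{y_i(\omega)}_s\,d\mu\\
&\le K_0\Delta(\varphi)\sum\nm{x_i}_p\nm{y_i}_s.
\end{align*}
This proves (b).

Consider now algebras with separable predual. Property (a), applied to finite corners, covers factors of type $\mathrm{II}_\infty$, and then (b) covers all semifinite algebras. A factor of type $\mathrm{III}_0$ is generated by an increasing sequence of semifinite subalgebras invariant under the modular group of one faithful normal state (\cite[Corollaire~5.3.6]{Co}, \cite[Proposition~8.3]{HS}), so (a) applies to it. Then (b) covers every algebra with separable predual. Two more applications of (a) cover first the $\sigma$-finite algebras, through their invariant subalgebras with separable predual, and then all algebras, through their $\sigma$-finite corners. Let $K_1$ be the absolute constant so obtained.

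\emph{The case $r=1$.} Suppose that $\sum x_iy_i=0$. Let $x_i=ha_i$ be the polar decomposition of the row $(x_i)$, with $h=(\sum x_ix_i^*)^{1/2}$. Then $\sum a_iy_i=0$. For $0<t<1$, consider the functional $\varphi_t(x,y)=\varphi(h^tx,y)$ on $L^{p/(1-t)}\times L^s$. It falls under the previous case, and $\Delta(\varphi_t)\le\nm{h}_p^t\Delta(\varphi)$. The operator Jensen inequality $a_i^*h^{2(1-t)}a_i\le(a_i^*h^2a_i)^{1-t}$ gives $\nm{h^{1-t}a_i}_{p/(1-t)}\le\nm{x_i}_p^{1-t}$. Hence
\[
\Bigl|\sum\varphi(x_i,y_i)\Bigr|=\Bigl|\sum\varphi_t(h^{1-t}a_i,y_i)\Bigr|
\le K_1\Delta(\varphi)\nm{h}_p^t\sum\nm{x_i}_p^{1-t}\nm{y_i}_s.
\]
Letting $t\to0$ and using Proposition~\ref{pdual}(i), we get $K(\cM)\le K_1$.

\emph{The case $r<1$.} At a cost of $\Delta(\varphi)$, we may assume that $\varphi$ is the sum of its restrictions to the atomic and the diffuse summands of $\cM$. The atomic summand is injective. It therefore suffices to show that $\nm{\varphi}\le\Delta(\varphi)$ for diffuse $\cM$. Passing to a corner, we may assume that $\cM$ is $\sigma$-finite. It then has a faithful normal state with diffuse centralizer \cite[Lemma~2.1]{HU}. Let $\rho$ be its density, and let $f_1,\ldots,f_N$ be a partition of unity in the centralizer into projections of mass $1/N$. For $x=c\rho^{1/p}$ and $y=\rho^{1/s}d$ with $c,d\in\cM$, averaging over the unitaries $\sum\pm f_j$ gives
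\begin{align*}
|\varphi(x,y)|&\le\Delta(\varphi)\nm{x}_p\nm{y}_s+\sum_j|\varphi(xf_j,f_jy)|\\
&\le\Delta(\varphi)\nm{x}_p\nm{y}_s+N^{1-1/r}\nm{\varphi}\nm{c}\nm{d}.
\end{align*}
Let $N\to\infty$, and use the density of such $x$ and $y$.
\end{proof}

\begin{theorem}\label{tmain}
There exists an absolute constant $C$ such that, for every von Neumann algebra $\cM$, all $1\le p,q\le\infty$, and every $T\in B(L^p(\cM),L^q(\cM))$,
\[
\dist\bigl(T,\Hom_\cM(L^p(\cM),L^q(\cM))\bigr)\le C\alpha(T).
\]
Consequently, $\Hom_\cM(L^p(\cM),L^q(\cM))$ is hyperreflexive with constant at most $C$.
\end{theorem}

\begin{proof}
If $p=\infty$ or $q=1$, this is \cite[Theorem~3.7]{AEGV}. Otherwise, Theorem~\ref{tK} with $s=q^*$ bounds the distance by an absolute multiple of $\nm{\ad(T)}$, and $\nm{\ad(T)}\le8\alpha(T)$ by \cite[Corollary~2.10]{AEGV}.

Finally, $S(xe^\perp)e=0$ for every module homomorphism $S$ and every projection $e$. Hence $\nm{T(xe^\perp)e}_q\le\nm{(T-S)(xe^\perp)}_q$, and so
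\[
\alpha(T)\le\sup_{\nm{x}_p\le1}\dist\bigl(T(x),\Hom_\cM(L^p(\cM),L^q(\cM))\,x\bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEGV} J. Alaminos, J. Extremera, M. L. C. Godoy, and A. R. Villena, \emph{Hyperreflexivity of the space of module homomorphisms between non-commutative $L^p$-spaces}, arXiv:2004.11032.

\bibitem{AH} H. Ando and U. Haagerup, \emph{Ultraproducts of von Neumann algebras}, J. Funct. Anal. 266 (2014).

\bibitem{Ar} W. Arveson, \emph{Interpolation problems in nest algebras}, J. Funct. Anal. 20 (1975).

\bibitem{Ca} T. K. Carne, \emph{A transmutation formula for Markov chains}, Bull. Sci. Math. 109 (1985).

\bibitem{Ch} E. Christensen, \emph{Extensions of derivations II}, Math. Scand. 50 (1982).

\bibitem{Co} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973).

\bibitem{CS} A. Connes and E. St{\o}rmer, \emph{Homogeneity of the state space of factors of type $\mathrm{III}_1$}, J. Funct. Anal. 28 (1978).

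\bibitem{GP} A. Galatan and S. Popa, \emph{Smooth bimodules and cohomology of $\mathrm{II}_1$ factors}, J. Inst. Math. Jussieu 16 (2017).

\bibitem{H1} U. Haagerup, \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. Math. 56 (1985).

\bibitem{H2} U. Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathrm{III}_1$}, Acta Math. 158 (1987).

\bibitem{HS} U. Haagerup and E. St{\o}rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights}, Adv. Math. 83 (1990).

\bibitem{HI} C. Houdayer and Y. Isono, \emph{Free independence in ultraproduct von Neumann algebras and applications}, J. Lond. Math. Soc. 92 (2015); arXiv:1408.5736.

\bibitem{HM} C. Houdayer and A. Marrakchi, \emph{The classification of flows on $\mathrm{II}_1$ factors and Connes' bicentralizer problem}, arXiv:2609.11462.

\bibitem{HU} C. Houdayer and Y. Ueda, \emph{Asymptotic structure of free product von Neumann algebras}, Math. Proc. Cambridge Philos. Soc. 161 (2016).

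\bibitem{JS} M. Junge and D. Sherman, \emph{Noncommutative $L^p$ modules}, J. Operator Theory 53 (2005).

\bibitem{Ka} N. J. Kalton, \emph{The three space problem for locally bounded $F$-spaces}, Compositio Math. 37 (1978).

\bibitem{Ko} H. Kosaki, \emph{Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct. Anal. 56 (1984).

\bibitem{La} D. R. Larson, \emph{Hyperreflexivity and a dual product construction}, Trans. Amer. Math. Soc. 294 (1986).

\bibitem{OA} OpenAI, \emph{Kadison's similarity theorem through uniform derivation estimates}, preprint, September 2026, github.com/openai/math.

\bibitem{P1} S. Popa, \emph{On a problem of R. V. Kadison on maximal abelian $*$-subalgebras in factors}, Invent. Math. 65 (1981).

\bibitem{P2} S. Popa, \emph{The commutant modulo the set of compact operators of a von Neumann algebra}, J. Funct. Anal. 71 (1987).

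\bibitem{P3} S. Popa, \emph{Free-independent sequences in type $\mathrm{II}_1$ factors and related problems}, Ast\'erisque 232 (1995).

\bibitem{Ra} Y. Raynaud, \emph{On ultrapowers of non commutative $L_p$ spaces}, J. Operator Theory 48 (2002).

\bibitem{Ta} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\bibitem{Te} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, University of Copenhagen, 1981.

\bibitem{Zh} S. Zhou, \emph{A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA}, arXiv:2611.24787.

\end{thebibliography}

\end{document}
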